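\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Ba}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\title{Nonlinear Fokker--Planck equations with time-dependent matrix coefficients and no parabolicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

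\begin{document}
\maketitle

\begin{abstract}
\noindent We construct global probability solutions, for every initial law, to
\[
u_t-\sum_{i,j=1}^dD^2_{ij}(a_{ij}(t,x,u)u)+\dv(b(t,x,u)u)=0\quad\text{in }(0,\infty)\times\R^d
\]
without any sign condition on the matrix $\pp_u(a(t,x,u)u)$. The equation may diffuse forward in some directions and backward in others. The result covers every bounded, uniformly elliptic, real-analytic matrix $a$, with a bounded analytic drift independent of $u$. For $d\ge2$ it also covers a generic pair $(a,b)$ of class $C^k$. As a consequence, the associated McKean--Vlasov SDE, whose diffusion matrix depends pointwise on the density, has a weak solution.
\end{abstract}

\section{The problem}

Let $d\ge1$ and let $\zeta$ be a Borel probability measure on $\R^d$. The subject of this paper is the Cauchy problem
\begin{equation}\label{FP}
\begin{gathered}
u_t-\sum_{i,j=1}^dD^2_{ij}(a_{ij}(t,x,u)u)+\dv(b(t,x,u)u)=0\quad\text{in }(0,\infty)\times\R^d,\\
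u(0)=\zeta,
\end{gathered}
\end{equation}
where $a=(a_{ij})$ takes values in the space $\Sy$ of symmetric $d\times d$ matrices. Write $y=(t,x)$ and $E=\R\times\Sy\times\R^d$, let $\pi:E\to\R\times\Sy$ be the projection, and put
\[
A(y,r)=a(y,r)r,\qquad K(y,r)=\big(r,\,a(y,r)r,\,b(y,r)r\big)\in E,\qquad r\ge0.
\]
We call a level $r\ge0$ \emph{ordered} at $y$ if
\[
A(y,r_1)\le A(y,r_2)\quad\text{whenever }0\le r_1\le r\le r_2,
\]
and \emph{mixing} otherwise. Our hypotheses are the following. Intervals always have positive length.

\begin{itemize}
\item[(H1)] $a$ and $b$ are Borel and, for some $\nu\in(0,1)$,
\begin{equation}\label{bounds}
\nu I\le a\le\nu^{-1}I,\qquad |b|\le\nu^{-1}.
\end{equation}
There is an open set $\Omega\subset(0,\infty)\times\R^d$ of full measure such that, on $\Omega\times(0,\infty)$, $a$ is $C^1$ and $b$ is continuous.
\item[(H2)] For $y\in\Omega$, $\det\pp_rA(y,\cdot)$ does not vanish identically on any interval of ordered levels.
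\item[(H3)] For $y\in\Omega$, the curve $K(y,\cdot)$ lies in a linear subspace $W(y)\subset E$ which locally has a basis depending real-analytically on $y$. For every compact interval $J$ of mixing levels at $y$:
\begin{itemize}
\item[(i)] the vectors $K(y,r)-K(y,r')$, $r,r'\in J$, span $W(y)$;
\item[(ii)] either $\pi$ is injective on $W(y)$, or $A(y,J)\not\subset A(y,J')$ for every compact interval $J'\subset(0,\infty)$ disjoint from $J$.
\end{itemize}
\end{itemize}

Hypotheses (H2) and (H3) are nondegeneracy conditions, and they place no restriction on the sign of $\pp_rA$. Corollary \ref{classes} verifies them for analytic and for generic coefficients. An example with $d=2$ and $b=0$ is
\[
a(r)=\begin{pmatrix}2+\cos r&\sin r\\ \sin r&2-\cos r\end{pmatrix}.
\]
This matrix has eigenvalues $1$ and $3$. The eigenvalues of $\pp_rA$ are $2\pm\sqrt{1+r^2}$, so the equation is neither forward nor backward parabolic where $u>\sqrt3$.

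Equation \eqref{FP} describes particles whose noise responds, in strength and direction, to the local density. It governs the time marginals of the McKean--Vlasov SDE of Nemytskii type
\begin{equation}\label{SDE}
\begin{gathered}
dX(t)=b\big(t,X(t),u(t,X(t))\big)dt+\sqrt{2a\big(t,X(t),u(t,X(t))\big)}\,d\mathcal W(t),\\
{\rm Law}\,X(0)=\zeta,\qquad {\rm Law}\,X(t)=u(t,x)dx\ \text{ for a.e. }t>0,
\end{gathered}
\end{equation}
where $\mathcal W$ is a Brownian motion in $\R^d$. For an ordinary SDE, the bounds \eqref{bounds} suffice for weak existence. The question is whether \eqref{SDE} needs, in addition, the parabolicity condition $\pp_rA\ge0$, which has no counterpart in the linear theory.

The existence results known to us for density-dependent diffusion matrices all assume this condition. Barbu and R\"ockner solved the autonomous problem by nonlinear semigroups \cite{BR20} and treated measure data for scalar $a$ in \cite{BR21}. In \cite{BR23}, the starting point of the present paper, they allowed time dependence for scalar $a$ with $\pp_rA\ge\nu$. Remarks 3.4 and 3.5 there ask about matrix coefficients and about measure data. Barbu, Li and R\"ockner \cite{BLR} recently proved uniqueness for $A=(a_{ij}(x))\beta(x,r)$ with $\beta_r\ge0$. The probabilistic constructions in \cite{JM,BJ} and the entropy theory of \cite{CP,CK} also rest on monotonicity.

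Without monotonicity, earlier work concerns forward-backward equations with a scalar nonlinearity or a gradient-dependent flux. Solutions obtained by regularization are studied in \cite{Sl,Pl}. Exact solutions were constructed by H\"ollig \cite{Ho}, Zhang \cite{Zh}, and Kim and Yan \cite{KY}, and for a one-dimensional population model by Choi, Kim and Koh \cite{CKK}. From \cite{Zh,KY} we take the general plan: replace the nonlinearity by a monotone one, solve, and return to the original equation by convex integration. For the last step we use laminates \cite{MS}, localized plane waves \cite{DS} and the Baire category method \cite{DM,Ki}.

The main difficulty is to find the monotone replacement. A curve of matrices has no monotone envelope, and the replacement must stay in the set which convex integration can reach. Two facts make this possible. Oscillations in time make that set convex at each level. Moreover, the boundary of the order cone consists of directions in which oscillation is allowed. Together they reduce the construction to a connectedness argument (Lemma \ref{select}). A second difficulty is that the oscillations must lie in the moving subspace $W(y)$. We obtain them from the counting argument behind the Ore property of differential operators (compare \cite[Section 2.3.8]{Gr}).

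\medskip\noindent{\bf Notation.} Points of $E$ are written $z=(z^0,z^1,z^2)$, and $z^0$ is the \emph{level} of $z$. For $E$-valued fields,
\[
\cL z=\pp_tz^0-\sum_{i,j}D^2_{ij}z^1_{ij}+\dv z^2,
\]
so that \eqref{FP} reads $\cL K(y,u(y))=0$. By \eqref{bounds}, $K$ takes values in the closed convex cone
\[
\Gamma=\{z\in E:\ \nu z^0I\le z^1\le\nu^{-1}z^0I,\ |z^2|\le\nu^{-1}z^0\}.
\]
A matrix is \emph{indefinite} if it has eigenvalues of both signs. Open balls are denoted by $\Ba(\cdot,\rho)$, and $Q_\rho(t,x)=(t-\rho^2,t+\rho^2)\times\Ba(x,\rho)$, $Q_\rho=Q_\rho(0,0)$. We put $p=(d+1)/d$. The set of $(y,r)\in\Omega\times(0,\infty)$ with $r$ mixing at $y$ is denoted by $O$. It is open. For a set $N$ of pairs $(y,r)$, $N_y$ is its section at $y$.

The results are stated in Section 2, and all proofs are in Section 3.

\section{The main existence result}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. Then, for every probability measure $\zeta$ on $\R^d$, problem \eqref{FP} has a probability solution on $(0,\infty)\times\R^d$.
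\end{theorem}

To define this notion, call a Borel field $z:(0,\infty)\times\R^d\to\Gamma$ \emph{admissible} if it is integrable on $(0,T)\times\R^d$ for every $T$ and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^d}\big(z^0\varphi_t+z^1:D^2\varphi+z^2\cdot\nabla\varphi\big)\,dx\,dt+\int_{\R^d}\varphi(0,\cdot)\,d\zeta=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\R^d)$. Cut-off functions in \eqref{weak} show that mass is conserved and that the measures $z^0(t,x)dx$ are tight on bounded time intervals. Hence they coincide, for a.e.\ $t$, with a weakly continuous curve $(\mu_t)_{t\ge0}$ of probability measures with $\mu_0=\zeta$ (see \cite[Lemma 8.1.2]{AGS} and \cite{Tr}). A \emph{probability solution} of \eqref{FP} is a Borel function $u\ge0$ such that $K(y,u(y))$ is admissible. It is thus an ordinary distributional solution, with no Young measure or defect term.

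\begin{corollary}\label{sde}
Under {\rm(H1)--(H3)}, the SDE \eqref{SDE} has a weak solution on $[0,\infty)$ for every initial law $\zeta$.
\end{corollary}

For $1\le k\le\infty$, let $\mathcal A_k$ be the set of $C^k$ pairs $(a,b)$ on $[0,\infty)\times\R^d\times[0,\infty)$ which satisfy \eqref{bounds}. It is completely metrizable for the locally uniform convergence of derivatives up to order $k$.

\begin{corollary}\label{classes}
Assume \eqref{bounds}. Then {\rm(H1)--(H3)} hold, and so \eqref{FP} and \eqref{SDE} are solvable for every $\zeta$, in each of the following cases.
\begin{itemize}
\item[\rm(a)] $a$ is real-analytic on $(0,\infty)\times\R^d\times[0,\infty)$, and $b=b_0(t,x)+a(t,x,r)b_1(t,x)$ with real-analytic vector fields $b_0,b_1$.
\item[\rm(b)] $d\ge2$ and $(a,b)$ belongs to a certain dense $G_\delta$ subset of $\mathcal A_k$.
\item[\rm(c)] $a$ is $C^1$, $b$ is continuous, and $\pp_rA$ is positive definite.
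\end{itemize}
\end{corollary}

Case (c) gives, for distributional solutions, the extensions asked about in \cite[Remarks 3.4, 3.5]{BR23}. Cases (a) and (b) dispense with parabolicity altogether.

Theorem \ref{main} will be deduced from an existence result for a relaxed problem. The latter involves relatively open sets $U(y)\subset W(y)$, defined at the beginning of Section 3.

\begin{proposition}\label{relaxed}
Assume {\rm(H1)--(H3)}. For every $\zeta$ there are an admissible field $z$ and an open set $G\subset\Omega$ such that $z=K(y,z^0)$ a.e.\ outside $G$, while on $G$ the field $z$ is continuous and $z(y)\in U(y)$.
\end{proposition}

\section{Proofs}

Consider the cone
\[
\Lambda=\{z\in E:\ z^0=0,\ \text{ or }\ z^1\xi\cdot\xi=0\text{ for some }\xi\ne0\}.
\]
The first alternative corresponds to oscillations in $t$, the second to oscillations in $\xi\cdot x$. A set is \emph{$\Lambda$-convex} if it contains the segment joining any two of its points whose difference lies in $\Lambda$. The points of a given level in such a set form a convex set. To \emph{split} a point within a set means to replace it by the endpoints of a segment which lies in the set, passes through the point and has direction in $\Lambda$. Finitely many successive splittings form a \emph{laminate}, and the final points are its \emph{atoms}.

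Fix $y\in\Omega$. We omit $y$ from $A$ and $K$ when no confusion can arise. A segment $[K(r_1),K(r_2)]$ with $0<r_1<r_2$ is a \emph{stable chord} if one of the following holds:
\begin{itemize}
\item[(I)] $A(r_2)-A(r_1)$ is indefinite;
\item[(II)] for some $\xi\neq0$, the function $g=A\xi\cdot\xi$ satisfies $g(r_1)=g(r_2)$ and $g'(r_2)\ne0$.
\end{itemize}
Its direction lies in $\Lambda$. All levels in $(r_1,r_2)$ are mixing; in case (II), move $r_2$ slightly to see this. A stable chord persists, with nearby endpoints, under small changes of $y$.

For $u\in O_y$, let $S(y,u)$ be the set of points of level $u$ on stable chords with $r_1<u<r_2$. Let $V(y,u)$ be the interior of $\conv S(y,u)$ in the affine space $W(y,u)=\{z\in W(y):z^0=u\}$. Put $V(y)=\bigcup_{u\in O_y}V(y,u)$, and let $U(y)$ be the smallest $\Lambda$-convex set containing $V(y)$. It arises from $V(y)$ by repeatedly adding segments. So every point of $U(y)$ has a laminate within $U(y)$ with atoms in $V(y)$.

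\begin{lemma}\label{hull}
{\rm(a)} $V(y,u)\ne\emptyset$ for every $(y,u)\in O$.

{\rm(b)} The sets $\{(y,z):z\in V(y)\}$ and $\{(y,z):z\in U(y)\}$ are open in $\{(y,z):y\in\Omega,\ z\in W(y)\}$.

{\rm(c)} $U(y)\subset\Gamma$, and its points have mixing levels. Let $\bar r$ be ordered at $y$ and $z\in U(y)$. Then $z^1<A(\bar r)$ if $z^0<\bar r$, and $z^1>A(\bar r)$ if $z^0>\bar r$. If $z_j\in U(y)$ and $z_j^0\to\bar r$, then $z_j\to K(\bar r)$.
\end{lemma}

\noindent{\bf Proof.} (a) Since $u$ is mixing, there are $\xi$ and $r_1<u<r_2$ such that $g=A\xi\cdot\xi$ satisfies $g(r_1)>g(r_2)$. By Sard's theorem, $g$ has a regular value in $(g(r_2),g(r_1))$. As $g(0)=0$ and $g(r)\to\infty$, this value is taken at some $s_1\in(0,r_1)$ and at some $s_2>r_2$. Let $J$ be a small compact interval around $s_1$. Its levels are mixing, because $g>g(r_2)$ on $J$. Each $s\in J$ has a partner $s'$ near $s_2$ with $g(s')=g(s)$, and the two give a stable chord of type (II).

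Suppose first that $A(s')\ne A(s)$ for some $s\in J$. If $A(s')-A(s)$ is semidefinite, a small change of $s'$ makes it indefinite, since its $\xi\xi$-entry vanishes and $g'(s')\ne0$. So there are intervals $J_1\subset J$ and $J_2\subset(u,\infty)$ such that all pairs in $J_1\times J_2$ give chords of type (I). If $V(y,u)$ were empty, some linear form $\ell$ on $W(y)$, not a multiple of $z^0$, would be constant on $S(y,u)$. Subtracting a multiple of $z^0$, we may take this constant to be $0$. Then
\[
\frac{\ell(K(r))}{u-r}=-\frac{\ell(K(r'))}{r'-u}\qquad\text{for all }r\in J_1,\ r'\in J_2 .
\]
Both sides therefore equal a constant $\gamma$, and $\ell+\gamma z^0$ is constant on $K(J_1)$. By (H3)(i) it vanishes on $W(y)$, a contradiction.

Otherwise $A(s')=A(s)$ for all $s\in J$. By (H3)(ii), $\pi$ is injective on $W(y)$. The set $\pi S(y,u)$ contains the points $(u,A(s))$, $s\in J$. By (H3)(i) their affine hull contains $\pi W(y,u)$. So $S(y,u)$ affinely spans $W(y,u)$, which proves (a).

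(b) A point of $V(y,u)$ is interior to the convex hull of finitely many points of $S(y,u)$. The corresponding chords persist, and $W(y,u)$ depends continuously on $(y,u)$. This proves the claim for $V$.

Next, if $Z\in\Lambda\cap W(y)$, then for $y'$ near $y$ there is $Z'\in\Lambda\cap W(y')$ near $Z$. Indeed, take a nearby vector of $W(y')$ and add a small multiple of $K(y',1)$, which has positive level and positive definite matrix part, to restore the relation $Z^0=0$ or $Z^1\xi\cdot\xi=0$. Now let $z$ lie on the segment $[z-sZ,z+(1-s)Z]$, whose endpoints belong to an open family of sets. Then every $z'\in W(y')$ near $z$ lies on the segment $[z'-sZ',z'+(1-s)Z']$, whose endpoints belong to the same family. So adding segments preserves openness.

(c) For a component $\cI$ of $O_y$, let $U_\cI$ be the $\Lambda$-convex hull of $\bigcup_{u\in\cI}V(y,u)$. It is open in $W(y)$, its levels lie in $\cI$, and $U_\cI\subset\conv K(\bar\cI)\subset\Gamma$. An ordered level $\bar r$ lies on one side of $\cI$. This gives the two inequalities on $U_\cI$ in non-strict form. They are strict, because $z\pm\ve K(1)\in U_\cI$ for small $\ve$. In particular, points of different sets $U_\cI$ never differ by an element of $\Lambda$, so $U(y)=\bigcup U_\cI$.

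Finally, $z_j=\int K\,dm_j$ for a probability measure $m_j$ carried by one side of $\bar r$. Hence $\int|r-\bar r|\,dm_j=|z_j^0-\bar r|\to0$. Since $K$ is continuous with linear growth, $z_j\to K(\bar r)$. \hfill$\Box$

\medskip
Let $J\subset O_y$ be a finite, possibly empty, union of compact intervals. An \emph{increasing selection} on $J$ is a Lipschitz map $c:J\to U(y)$ such that $c^0(r)=r$ and, for some $\kappa>0$,
\[
c^1(r')-c^1(r)\ge\kappa(r'-r)I\qquad\text{for all }r<r'\text{ in }J.
\]

\begin{lemma}\label{select}
Every increasing selection extends to an increasing selection on a set whose interior contains a prescribed compact subset of $O_y$.
\end{lemma}

\noindent{\bf Proof.} The main step is the following claim.

\smallskip
\emph{If $z,\tilde z\in U_\cI$ satisfy $z^0<\tilde z^0$ and $z^1<\tilde z^1$, then there is an increasing selection on $[z^0,\tilde z^0]$ which joins $z$ to $\tilde z$.}

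\smallskip
Order $\R\times\Sy$ by the cone $\cC=\{(u,M):u\ge0,\ M\ge0\}$, and note that
\begin{equation}\label{key}
\pp\cC\subset\pi\Lambda .
\end{equation}
The set $U'=\pi U_\cI$ is open in $W'=\pi W(y)$ and $\pi\Lambda$-convex. Its sections over the interval $\cI$ are convex and, by Lemma \ref{hull}(a), nonempty. So $U'$ is connected. Choose a compact connected set $P\subset U'$ containing $\pi z$ and a neighbourhood of $\pi\tilde z$, and put $\rho=\dist(P,W'\setminus U')$. Let $D$ be the component containing $P$ of
\[
\{w\in W':\ \dist(w,W'\setminus U')\ge\rho\}.
\]
The displayed set is $\pi\Lambda$-convex, as one sees by translating segments. Hence $D$ is closed, connected and $\pi\Lambda$-convex. The vector $e=\pi K(1)$ lies in $W'\cap\intr\cC$. Fix $\ve>0$ so small that $\ve|e|<\rho/2$ and that $\tilde w=\pi\tilde z-\ve e$ belongs to $P$ and satisfies $\tilde w\ge\pi z$.

Let $\mathcal M$ be a maximal totally ordered subset of the compact set $\{w\in D:\pi z\le w\le\tilde w\}$. It is compact and contains $\pi z$ and $\tilde w$. We show that it has no two consecutive elements $w<w'$. If it had, then by maximality $D$ would contain no third point between them. By \eqref{key} this forces $w'-w\in\intr\cC$. Then every point of $w+\cC$ near $w$ lies below $w'$, so $w$ is isolated in $D\cap(w+\cC)$. Using \eqref{key} again, we get $D\cap(w+\pp\cC)=\{w\}$. Consequently
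\[
D\cap(w+\intr\cC)=\big(D\cap(w+\cC)\big)\setminus\{w\}
\]
is both open and closed in $D$. It contains $w'$ but not $w$, which contradicts the connectedness of $D$.

It follows that $\tau(u,M)=u+\operatorname{tr}M$ maps $\mathcal M$ onto all of $[\tau(\pi z),\tau(\tilde w)]$. Since $|w|\le C\tau(w)$ on $\cC$, there are points $\pi z=w_0\le w_1\le\dots\le w_n=\tilde w$ of $D$ with $|w_{j+1}-w_j|<\rho/2$. The polygon with vertices $w_j+(j/n)\ve e$ joins $\pi z$ to $\pi\tilde z$. It stays at distance less than $\rho$ from $D$, hence in $U'$, and its edges point into $\intr\cC$. Parametrize it by the level. As $U_\cI$ is open, the polygon has local Lipschitz lifts to $U_\cI$ through any prescribed points. The fibres of $\pi$ in $U_\cI$ are convex, so a partition of unity joins these to a lift from $z$ to $\tilde z$. This proves the claim.

Only finitely many components $\cI$ meet $J$ or the prescribed compact set. In each of them, fill the gaps of $J$ by the claim; if $J\cap\cI=\emptyset$, start from any point of $U_\cI$. Given $z\in U_\cI$, every $\tilde z\in U_\cI$ with level close enough to $\sup\cI$ satisfies $\tilde z^1>z^1$. This follows from Lemma \ref{hull}(c) if $\sup\cI<\infty$, and from $U_\cI\subset\Gamma$ otherwise. The reverse inequality holds near $\inf\cI$. So the claim extends the selection as close to the ends of $\cI$ as we wish. Between different components, strict monotonicity follows from Lemma \ref{hull}(c). \hfill$\Box$

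\medskip
Every point of $\Omega$ lies in a ball on which $W(y)$ has an analytic basis $e_1(y),\dots,e_m(y)$ with
\begin{equation}\label{frame}
e_1^0=1,\qquad e_1^1>0,\qquad e_l^0=0\ \text{ for }l\ge2 .
\end{equation}
(Choose the first vector equal to $K(y,1)$ at the given point, and normalize.) Cover $\Omega$, up to a null set, by countably many disjoint open cubes whose closures lie in such balls. We call them \emph{base cubes}. On each of them put $\Phi(y)\gamma=\sum_l\gamma_le_l(y)$ for $\gamma\in\R^m$.

\begin{lemma}\label{global}
There are an open set $N\subset O$, lying over the base cubes, and a Borel map $c(y,r)\in\Gamma$ with $c^0(y,r)=r$, such that:
\begin{itemize}
\item[\rm(a)] $c=K$ outside $N$, and $c(y,r)\in U(y)$ on $N$;
\item[\rm(b)] locally on $N$, $c(y,r)=\Phi(y)\gamma(r)$ with $\gamma$ Lipschitz, and $\pp_rc^1\ge\kappa I$ for some $\kappa>0$;
\item[\rm(c)] for a.e.\ $y$, $N_y=O_y$, $c(y,\cdot)$ is continuous, and $c^1(y,\cdot)$ is nondecreasing.
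\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Fix a base cube $Q^0$ and an increasing exhaustion of $O\cap(\overline{Q^0}\times(0,\infty))$ by compact sets $L^j$. A \emph{patch} is a triple $(Q,J,\gamma)$, where $Q$ is an open dyadic subcube of $Q^0$ and $\Phi(y)\gamma$ is an increasing selection on $J$ for every $y\in\overline Q$. For a fixed Lipschitz $\gamma$, being an increasing selection is an open condition in $y$, by Lemma \ref{hull}(b).

Start with $Q^0$ and $J=\emptyset$. Let $(Q,J,\gamma)$ be a patch of generation $j-1$. For each $y\in\overline Q$, Lemma \ref{select} extends $\gamma$ to a set $J'$ with $L^j_y\subset\intr J'$. For all nearby $y'\in\overline Q$, this extension is still an increasing selection and $L^j_{y'}\subset\intr J'$. By compactness, $Q$ can be divided into finitely many dyadic cubes, each carrying such an extension. These are the patches of generation $j$.

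Let $N$ be the union of the sets $Q\times\intr J$ over all patches and all base cubes. Define $c=\Phi\gamma$ on these sets and $c=K$ elsewhere. Then (a) and (b) hold. If $y$ lies in a base cube and on no dyadic face, then $N_y=O_y$ and $c^1(y,\cdot)$ increases on each component of $O_y$. Lemma \ref{hull}(c) gives continuity and monotonicity across the ordered levels. \hfill$\Box$

\medskip
The next lemma is a version for subsolutions of Krylov's estimate. We obtain it by duality from the following form of the parabolic maximum principle \cite{Kr,Ts}: for a uniformly parabolic operator with bounded coefficients, a solution which vanishes on the parabolic boundary of $Q_1$ is bounded by a constant times the $L^{d+1}$ norm of the right-hand side. The constant depends only on $d$, the ellipticity and the bounds.

\begin{lemma}\label{krylov}
Let $\alpha,\beta$ be continuous on $\overline{Q_1}$, with $\kappa I\le\alpha\le\kappa^{-1}I$ and $|\beta|\le\kappa^{-1}$. Let $w,g\ge0$ be bounded, and let $\cL(w,\alpha w,\beta w)\le g$ in $\mathcal D'(Q_1)$. Then, for $\frac12\le\rho<\rho'\le1$,
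\[
\|w\|_{L^p(Q_\rho)}\le\frac{C(d,\kappa)}{(\rho'-\rho)^2}\int_{Q_{\rho'}}(w+g).
\]
\end{lemma}

\noindent{\bf Proof.} Put $\mathcal P=-\pp_t-\alpha:D^2-\beta\cdot\nabla$. Let $0\le f\in C_c^\infty(Q_\rho)$ with $\|f\|_{d+1}\le1$. Let $\varphi\in W^{1,2}_q$, $q>d+2$, solve $\mathcal P\varphi=f$ in $Q_1$, with $\varphi=1$ on the top and on the lateral boundary. Then $1\le\varphi\le C(d,\kappa)$. Take $\chi\in C_c^\infty(Q_{\rho'};[0,1])$ with $\chi=1$ on $Q_\rho$ and $|\mathcal P\chi|\le C(\rho'-\rho)^{-2}$.

The function $H(s,s')=ss'/(s+s')$ is concave for $s\ge1$, $s'\ge0$. So the compactly supported function $\Psi=H(\varphi,\chi)\in[0,1]$ satisfies
\[
\mathcal P\Psi\ge H_sf+H_{s'}\mathcal P\chi\ge C^{-1}f-C(\rho'-\rho)^{-2}{\bf1}_{Q_{\rho'}} .
\]
Insert this in $\int w\,\mathcal P\Psi\le\int g\Psi$ and take the supremum over $f$. \hfill$\Box$

\medskip\noindent{\bf Proof of Proposition \ref{relaxed}.} We solve $\cL c(y,u(y))=0$, with $c$ from Lemma \ref{global}.

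\smallskip\noindent\emph{Step 1: approximation.} Extend $c$ by $(r,rI,0)$ for $t\le0$, and as an odd function of $r$. Let $\eta_n(y,r)=\eta_n'(y)\eta_n''(r)$ be standard mollifiers, with $\eta_n''$ even and nonincreasing on $[0,\infty)$. Put
\[
c_n=(r,A_n,B_n)=(1-\tfrac1n)\,c*\eta_n+\tfrac1n(r,rI,0).
\]
Then $c_n$ is smooth and odd in $r$, and $\pp_rA_n\ge I/n$. For $r\ge0$ we have $c_n\in\Gamma$, because $\eta_n''(r-s)\ge\eta_n''(r+s)$ for $r,s\ge0$. All derivatives of $c_n$ are bounded for bounded $r$, and its $y$-derivatives are $O(|r|)$.

Let $\zeta_n\in C_c^\infty$ be probability densities converging weakly to $\zeta$. By the classical theory of quasilinear uniformly parabolic equations \cite[Ch.~V, Theorem 8.1]{LSU}, the problem
\[
\cL c_n(y,u_n(y))=0,\qquad u_n(0)=\zeta_n,
\]
has a smooth solution, bounded together with its derivatives on finite time intervals. It solves a linear Fokker--Planck equation with smooth bounded coefficients $A_n/u_n$ and $B_n/u_n$. So $u_n\ge0$ and $\int u_n(t)\,dx=1$. By Lemma \ref{krylov} and scaling, $(u_n)$ is bounded in $L^p_{\rm loc}((0,\infty)\times\R^d)$.

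\smallskip\noindent\emph{Step 2: compactness.} Call a bounded open box $Y\times J$ \emph{parabolic} if, for some $\kappa>0$ and all large $n$,
\[
\kappa I\le\pp_rA_n\le\kappa^{-1}I,\qquad|\nabla_xA_n|\le\kappa^{-1}\qquad\text{on }Y\times J.
\]
We claim that, for a.e.\ $y$, every interval of levels contains $\bar J$ for some parabolic box with $y\in Y$. If the interval meets $N_y$, this follows from Lemma \ref{global}(b). Otherwise it consists of ordered levels. By (H2) it then contains an interval $[r-2\delta,r+2\delta]$ on which $\pp_rA(y,\cdot)>0$. Hence
\[
A(y,s)<A(y,r-\delta)\ \text{ for }s\le r-2\delta,\qquad A(y,s)>A(y,r+\delta)\ \text{ for }s\ge r+2\delta .
\]
By (H1) these inequalities, and the positivity of $\pp_rA$, persist for $y'$ near $y$; very small and very large $s$ are controlled by \eqref{bounds}. So the levels in $[r-\delta,r+\delta]$ are ordered at $y'$, and $c=K$ there. The claim follows.

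Fix a parabolic box and $\psi\in C_c^\infty(Y)$. Let $h$ be smooth and nondecreasing, with $h(0)=0$ and $0\ne h'\in C_c^\infty(J)$, and put $\Theta(r)=\int_0^rh$. Write the equation as $\pp_tu_n=\dv q_n$, where $q_n=\dv[A_n(y,u_n)]-B_n(y,u_n)$. Testing with $h(u_n)\psi^2$ gives
\begin{align*}
\int\psi^2h'(u_n)\nabla u_n\cdot q_n={}&\int\Theta(u_n)\pp_t\psi^2+\int h(u_n)\big(A_n:D^2\psi^2+B_n\cdot\nabla\psi^2\big)\\
&+\int h'(u_n)A_n\nabla u_n\cdot\nabla\psi^2 .
\end{align*}
The first two terms on the right are bounded by the mass. Where $u_n\in J$, the matrix $A_n$ is bounded and $q_n=\pp_rA_n\nabla u_n+O(1)$. Young's inequality yields
\begin{equation}\label{energy}
\sup_n\int\psi^2h'(u_n)|\nabla u_n|^2<\infty .
\end{equation}
Since $h$ is arbitrary, ${\bf1}_{\{u_n\in J'\}}\nabla u_n$ is bounded in $L^2_{\rm loc}(Y)$ for every compact $J'\subset J$. Hence, locally in $Y$, $h(u_n)$ is bounded in $L^2_tH^1_x$, and
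\[
\pp_th(u_n)=\dv(h'(u_n)q_n)-h''(u_n)\nabla u_n\cdot q_n
\]
is bounded in $L^1_tW^{-1,1}_x$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, $(h(u_n))$ is relatively compact in $L^1_{\rm loc}(Y)$.

Choose one $h$ for each parabolic box with rational vertices, and a subsequence along which each $h(u_n)$ converges a.e.\ in its $Y$. If $\liminf u_n(y)<\limsup u_n(y)$, the claim provides such a box with $\bar J$ strictly between these numbers, and then $h(u_n(y))$ does not converge. So $u_n$ converges a.e.\ to some $u$. By the $L^p$ bound it also converges in $L^1_{\rm loc}$.

By Lebesgue's differentiation theorem for functions with values in $C([-R,R];E)$, we have $c_n(y,\cdot)\to c(y,\cdot)$ locally uniformly for a.e.\ $y$. Thus $c_n(y,u_n)\to z:=c(y,u)$ a.e.\ and in $L^1_{\rm loc}$. The strip $\{t<\tau\}$ contributes $O(\tau)$ to \eqref{weak}, uniformly in $n$. So $z$ is admissible.

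\smallskip\noindent\emph{Step 3: continuity at mixing levels.} Let $y_0$ be a Lebesgue point of $u$ with respect to the cylinders $Q_\rho(y_0)$. Put $k_0=u(y_0)$ and suppose that $(y_0,k_0)\in N$. Choose a neighbourhood $Y$ of $y_0$ and $\delta>0$ such that Lemma \ref{global}(b) holds near $\overline Y\times[k_0-2\delta,k_0+2\delta]$. For large $n$, $y\in Y$, $|k-k_0|\le\delta$ and all $r\ge0$, we have
\[
c_n(y,r)-c_n(y,k)=(r-k)(1,\alpha,\beta),\qquad\kappa I\le\alpha\le\kappa^{-1}I,\quad|\beta|\le\kappa^{-1},
\]
with $\alpha,\beta$ smooth in $(y,r)$ and $\kappa$ independent of $n,y,k,r$. For $|r-k|\le\delta$ this follows from Lemma \ref{global}(b). For the other $r$ it follows from the monotonicity of $A_n$ and from $c_n\in\Gamma$. Moreover $|\cL c_n(\cdot,k)|\le C$ on $Y$. Evaluating $\alpha,\beta$ at $r=u_n(y)$, Kato's inequality gives, for $w=(u_n-k)^\pm$,
\[
\cL(w,\alpha w,\beta w)\le C\,{\bf1}_{\{w>0\}}\quad\text{in }Y.
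\]

We now use De Giorgi's iteration. Rescale a small cylinder $Q_\rho(y_0)\subset Y$, $\rho\le1$, to $Q_1$. This does not worsen the constants. Put
\[
k_j=k_0+\delta(1-2^{-j}),\qquad\rho_j=\tfrac12+2^{-j-1},\qquad\omega_j=\int_{Q_{\rho_j}}(u_n-k_j)^+ .
\]
The set $\{u_n>k_{j+1}\}\cap Q_{\rho_j}$ has measure at most $2^{j+1}\omega_j/\delta$. Lemma \ref{krylov} gives
\[
\|(u_n-k_{j+1})^+\|_{L^p(Q_{\rho_{j+1}})}\le C\,8^j\omega_j,
\]
and then, by H\"older's inequality,
\[
\omega_{j+1}\le C\,16^j\,\omega_j^{1+1/(d+1)} .
\]
So $\omega_j\to0$ if $\omega_0$ is below a threshold independent of $n$ and $\rho$. The same argument applies to $(k-u_n)^+$. Since $y_0$ is a Lebesgue point, the threshold is met for some small $\rho$ and all large $n$. Therefore $|u_n-k_0|\le\delta$ on $Q_{\rho/2}(y_0)$.

On this cylinder the $u_n$ solve uniformly parabolic equations in divergence form with uniformly bounded coefficients. By the De Giorgi--Nash theorem \cite[Ch.~III, \S10]{LSU}, $u$ has a continuous version near $y_0$, and its graph lies in $N$.

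Let $G$ be the set of points near which $u$ has a continuous version with graph in $N$, and use that version on $G$. Then $G$ is open, and on $G$ the field $z$ is continuous with $z(y)\in U(y)$. For a.e.\ $y\notin G$ we have shown that $(y,u(y))\notin N$, so $z(y)=K(y,u(y))$. \hfill$\Box$

\medskip
It remains to modify $z$ on $G$. The next lemma shows that laminates can move away from any point which is not on the curve $K$. The one after it realizes splittings by solutions of $\cL w=0$.

\begin{lemma}\label{avoid}
Let $y\in\Omega$ and $z_*\in\overline{U(y)}\setminus K(y,[0,\infty))$. There is $\delta>0$ such that every point of $U(y)$ has a laminate within $U(y)$ with no atom in $\Ba(z_*,\delta)$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{hull}(c), the level $u_*$ of $z_*$ is mixing. Choose $f_*\in V(y,u_*)$ and $\rho>0$ with $\Ba(f_*,\rho)\cap W(y)\subset V(y)$. Take $\delta$ such that
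\[
(2+|K(1)|)\delta<\rho,\qquad\dist(z_*,K([0,\infty)))>5\delta .
\]
It suffices to treat a point $z\in V(y,u)\cap\Ba(z_*,\delta)$. Put $f=f_*+(u-u_*)K(1)$. Since $V(y,u)$ is relatively open, for small $\ve>0$ we can write $z$ as a finite convex combination of points
\[
z_i=(1-\ve)s_i+\ve f\in V(y,u),\qquad s_i\in S(y,u).
\]
These points have the same level, so they are the atoms of a laminate.

Suppose that $z_i\in\Ba(z_*,\delta)$. Then $|s_i-z_i|=\ve(1-\ve)^{-1}|z_i-f|<\delta$, provided $\ve$ was chosen small enough. So $s_i$ is at distance more than $3\delta$ from both ends of its stable chord. Let $Z\in\Lambda$ be the unit direction of this chord. For $|\sigma|\le2\delta$, the point $s_i+\sigma Z$ lies on the chord, and $f+\sigma Z$ is a point of $V(y)$ of the same level. Hence $z_i+\sigma Z\in V(y)$. Split $z_i$ into $z_i\pm2\delta Z$. Both points lie outside $\Ba(z_*,\delta)$. \hfill$\Box$

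\begin{lemma}\label{waves}
Almost every point $y_0$ of a base cube has the following property. Let $Z\in\Lambda\cap W(y_0)$, $s\in(0,1)$ and $\ve>0$. Then there is a neighbourhood of $y_0$ such that every open subset $D$ of it carries a sequence $w_n\in C_c^\infty(D;E)$ with:
\begin{itemize}
\item[\rm(a)] $\cL w_n=0$, $w_n(y)\in W(y)$, and $w_n\rightharpoonup0$ in $L^p$;
\item[\rm(b)] the values of $w_n$ lie within $\ve$ of the segment $[-sZ,(1-s)Z]$;
\item[\rm(c)] the open subsets of $D$ where $|w_n+sZ|<\ve$ and $|w_n-(1-s)Z|<\ve$ have measure at least $(1-s-\ve)|D|$ and $(s-\ve)|D|$, respectively.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} With the basis \eqref{frame}, put $L_l\varphi=\cL(\varphi e_l)$. These are scalar operators with coefficients in the ring $\mathcal O$ of real-analytic functions on a ball, which is an integral domain. Give $\pp_t$ weight $2$ and each $\pp_{x_j}$ weight $1$. The symbol of weight $2$ of $L_l$ is
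\[
\sigma_l(y;\tau,\xi)=i\tau e_l^0(y)+e_l^1(y)\xi\cdot\xi .
\]
By \eqref{frame}, $\sigma_1\ne0$ for $(\tau,\xi)\ne0$.

Operators $\sum_{|\alpha|\le k}\pp_y^\alpha\circ f_\alpha$, $f_\alpha\in\mathcal O$, form a free right $\mathcal O$-module of rank $n_k=\binom{k+d+1}{d+1}$. The map $(P,R)\mapsto L_lP-L_1R$ is right $\mathcal O$-linear, from a free module of rank $2n_k$ to one of rank $n_{k+2}$. For large $k$ we have $2n_k>n_{k+2}$. So there is a pair $(P_l,R_l)\ne(0,0)$ with
\begin{equation}\label{ore}
L_lP_l=L_1R_l .
\end{equation}
Principal symbols multiply, so $P_l\ne0$. Let $k_l$ be the weighted order of $P_l$ and $\mathfrak p_l$ its principal symbol. By \eqref{ore}, $R_l$ has weighted order at most $k_l$, and its symbol of weight $k_l$ is $\mathfrak p_l\sigma_l/\sigma_1$. By analyticity, the polynomials $\mathfrak p_l(y_0;\cdot)$, $1\le l\le m$, are all nonzero for a.e.\ $y_0$. Fix such a point.

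Suppose that no $\mathfrak p_l(y;\tau,\xi)$ vanishes on $D$, where $(\tau,\xi)\neq0$. Let $\chi\in C_c^\infty(D;[0,1])$ and $\theta_n=n^2\tau t+n\xi\cdot x$, and put $\varphi_{l,n}=n^{-k_l}\chi\,\mathfrak p_l^{-1}e^{i\theta_n}$. Write $Z=\sum_l\gamma_le_l(y_0)$ and $\sigma=\sum_l\gamma_l\sigma_l$. By \eqref{ore}, the field
\begin{equation}\label{wave}
\sum_l\gamma_l\big[(P_l\varphi_{l,n})e_l-(R_l\varphi_{l,n})e_1\big]
=\chi e^{i\theta_n}\Big(\Phi(y)\gamma-\frac{\sigma}{\sigma_1}e_1\Big)+O(1/n)
\end{equation}
is annihilated by $\cL$. Its real and imaginary parts have compact support in $D$ and values in $W(y)$.

Take a trigonometric polynomial $\vartheta(\theta)={\rm Re}\sum_{j=1}^{j_0}\vartheta_je^{ij\theta}$ with values in $[-s,1-s]$ which is close in measure to a step function equal to $-s$ and $1-s$ on fractions $1-s$ and $s$ of the period. A Fej\'er mean will do. Since $Z\in\Lambda$, there is a covector, either $(1,0)$ or $(0,\xi)$, on all multiples of which $\sigma(y_0;\cdot)$ vanishes. Choose $(\tau,\xi)$ near it so that, at $(y_0;j\tau,j\xi)$ for $1\le j\le j_0$, no $\mathfrak p_l$ vanishes and $\sigma/\sigma_1$ is as small as we wish. These conditions persist near $y_0$.

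Let $w_n$ be the real part of the sum of the fields \eqref{wave} for the covectors $(j\tau,j\xi)$, with coefficients $\vartheta_j$. Then (a) holds. If the neighbourhood is small and $n$ is large, $w_n$ is within $\ve/2$ of $\chi\,\vartheta(\theta_n)Z$. Take $\chi=1$ on most of $D$. Since $\theta_n$ becomes equidistributed modulo $2\pi$, (b) and (c) follow for large $n$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{main}.} Let $z$ and $G$ be given by Proposition \ref{relaxed}. Fix an open cube $Q$ with $\overline Q\subset G$; it lies in a base cube. Put
\[
\cX_0=\{z+w:\ w\in C_c^\infty(Q;E),\ \cL w=0,\ (z+w)(y)\in U(y)\text{ for all }y\in\overline Q\}.
\]
This set contains $z$. Testing $\cL w=0$ with the function $t$ gives $\int w^0=0$, so all elements of $\cX_0$ have the same mass on $Q$. On $G$, each of them has the form $\tilde u(1,\alpha,\beta)$ with $\alpha,\beta$ continuous and subject to \eqref{bounds}. Lemma \ref{krylov}, applied on finitely many cylinders in $G$, shows that $\cX_0$ is bounded in $L^p(Q;E)$.

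The weak closure $\cX$ of $\cX_0$ is therefore compact and metrizable. The identity map from $\cX$ to $L^p$ with the norm topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem, its points of continuity form a dense $G_\delta$ set. Let $\bar z$ be one of them. We claim that
\begin{equation}\label{onK}
\bar z(y)=K(y,\bar z^0(y))\quad\text{for a.e. }y\in Q.
\end{equation}

Take $z_j\in\cX_0$ converging weakly to $\bar z$. The convergence is then strong and, along a subsequence, a.e. Let $Y_k$ be the set of points $y\in Q$ which have the property in Lemma \ref{waves} and satisfy the following: for every $j\ge k$, the point $z_j(y)$ has a laminate within $U(y)$ whose atoms are all at distance more than $1/k$ from $z_j(y)$. By Lemma \ref{avoid}, almost every point where \eqref{onK} fails belongs to some $Y_k$. Suppose, for a contradiction, that some $Y_k$ has outer measure $\lambda>0$.

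Fix $j\ge k$ and $y_0\in Y_k$. The segments of the laminate form a compact subset of $U(y_0)$. Let $D$ be a sufficiently small cube centred at $y_0$. Apply Lemma \ref{waves} on $D$ to the first splitting, then on the two open sets in (c) to the next splittings, and so on, each time with a very small $\ve$. After finitely many steps we obtain $w\in C_c^\infty(D;E)$ with
\[
\cL w=0,\qquad w(y)\in W(y),\qquad |w|>\frac1{2k}\ \text{ on at least half of }D,
\]
and with $z_j(y_0)+w$ as close as we wish to the union of the segments. By the continuity of $z_j$ and Lemma \ref{hull}(b), $z_j+w\in\cX_0$. Moreover, $w$ can be taken in any weak neighbourhood of $0$.

By Vitali's covering theorem there are finitely many disjoint cubes of this kind, with total measure at least $\lambda/2$. Adding the corresponding fields, we obtain $w_j$ with
\[
z_j+w_j\in\cX_0,\qquad\|w_j\|_{L^1}\ge\frac{\lambda}{8k},\qquad z_j+w_j\rightharpoonup\bar z .
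\]
Since $\bar z$ is a point of continuity, both $z_j+w_j$ and $z_j$ converge strongly to $\bar z$. This is impossible, and \eqref{onK} is proved.

Extended by zero, $\bar z-z$ is annihilated by $\cL$ on $\R^{1+d}$, and $\int_Q\bar z^0=\int_Qz^0$. Cover $G$, up to a null set, by disjoint open cubes of side at most $1$ with closures in $G$. Replace $z$ on each cube by such a field $\bar z$. The resulting field takes values in $\Gamma$ and has the same mass as $z$ on every cube. So the series of modifications converges in $L^1((0,T)\times\R^d)$ for every $T$. Each modification has compact support in $\{t>0\}$ and contributes nothing to \eqref{weak}. The new field is thus admissible, and it lies on the curve $K(y,\cdot)$ for a.e.\ $y$. Its level is a probability solution of \eqref{FP}. \hfill$\Box$

\begin{remark}
Uniqueness cannot be added to Theorem \ref{main}. If $G\ne\emptyset$, waves of small amplitude show that $\cX$ has no isolated points, so the proof gives a continuum of solutions. This happens whenever $a,b$ depend only on $r$, some level $r_0$ is mixing, and the inequality $\zeta\le r_0\,dx$ fails. In particular, it happens for a Dirac mass.

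Indeed, in this case Lemma \ref{select} allows us to take $c$ independent of $y$, with $N_y=O_y$ for all $y$. Let $J$ be an interval of mixing levels below $r_0$, and let $h$ be as in \eqref{energy}. If $G$ were empty, $u$ would avoid $J$ a.e. Then $h(u(t))\in H^1_{\rm loc}(\R^d)$ would take at most two values, so it would be constant. It would vanish, because $u(t)$ is integrable. Hence $u\le r_0$ and $\zeta\le r_0\,dx$.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{main} holds for all continuous coefficients satisfying \eqref{bounds}. Hypothesis (H3)(ii) excludes, for instance, a scalar non-monotone $A$ combined with a general density-dependent drift. Also, we do not claim that the solutions constructed here are limits of particle systems or of a particular regularization of \eqref{FP}.
\end{remark}

We finish with the two corollaries.

\medskip\noindent{\bf Proof of Corollary \ref{sde}.} Let $u$ be a probability solution and $(\mu_t)$ its weakly continuous curve. This curve solves the linear Fokker--Planck equation with the bounded Borel coefficients $a(y,u(y))$ and $b(y,u(y))$. By the superposition principle \cite[Theorem 2.5]{Tr}, on every bounded time interval such a curve is the family of time marginals of a solution to the corresponding martingale problem. Glue these solutions on the intervals $[n,n+1]$ along their common marginals. The result is a weak solution of \eqref{SDE} with ${\rm Law}\,X(t)=\mu_t$. This passage from \eqref{FP} to \eqref{SDE} is that of \cite[Section 2]{BR20}. \hfill$\Box$

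\medskip\noindent{\bf Proof of Corollary \ref{classes}.} (a) The function $\det\pp_rA(y,\cdot)$ is analytic and equals $\det a(y,0)>0$ at $r=0$. This gives (H2). Let $W(y)$ be the linear span of $K(y,[0,\infty))$, and let $\Omega$ be the set where its dimension is maximal. By analyticity, $\Omega$ is open and has full measure. On $\Omega$, suitable vectors $K(y,r_1),\dots,K(y,r_m)$ form local analytic bases. A linear form which is constant on an arc $K(y,J)$ is constant on the whole curve, and hence zero there, since $K(y,0)=0$. This gives (H3)(i). Finally, $z^2=z^0b_0+z^1b_1$ on $W(y)$, so $\pi$ is injective on $W(y)$.

(b) We take $\Omega=(0,\infty)\times\R^d$ and $W=E$. Fix a compact set $Y\subset\Omega$ and disjoint compact intervals $J,J'\subset(0,\infty)$. Let $\mathcal U$ be the set of $(a,b)\in\mathcal A_k$ such that, for every $y\in Y$:
\begin{itemize}
\item $\det\pp_rA(y,\cdot)\not\equiv0$ on $J$;
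\item $K(y,J)$ lies in no affine hyperplane of $E$;
\item $A(y,J)\not\subset A(y,J')$.
\end{itemize}
By compactness, $\mathcal U$ is open. Countably many such sets, with rational $J,J'$, together imply (H2) and (H3). So it suffices to show that $\mathcal U$ is dense.

Given $(a,b)$, make the inequalities \eqref{bounds} strict by taking a convex combination with $(I,0)$. Approximate the result by polynomials on a large compact box. To each entry $a_{ij}$, $i\le j$, and each $b_i$, add a small nonzero multiple of a high power of $r$, keeping $a$ symmetric. Use distinct powers, and give the diagonal entries the highest ones, with consecutive exponents. A cut-off function joins this pair to the previous one, within $\mathcal A_k$, away from $Y\times(J\cup J')$.

For each $y\in Y$, the components of $K(y,\cdot)$ on $J\cup J'$ are now polynomials of distinct positive degrees. This gives the second property. The product of the diagonal entries is the only term of highest degree in $\det\pp_rA$, which gives the first. For the third, $A_{11}$ and $A_{22}$ have degrees $n$ and $n+1$, say. The two polynomials
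\[
\frac{A_{ii}(r)-A_{ii}(r')}{r-r'},\qquad i=1,2,
\]
have leading forms proportional to $(r^n-r'^n)/(r-r')$ and $(r^{n+1}-r'^{n+1})/(r-r')$, which are coprime. By B\'ezout's theorem they have finitely many common zeros. So $A(y,J)\cap A(y,J')$ is finite, whereas $A(y,J)$ is infinite.

(c) All levels are ordered, and we can take $W=E$. \hfill$\Box$

\end{document}
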